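# Equivalence determination of qubit unitary operations with arbitrarily many quantum samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $(N_1,N_2)$-equivalence determination, a target box implements one of two Haar-random qubit unitaries $U_1,U_2$. One must decide which, using the target once and the candidates $N_1\ge N_2$ times. We bound the success probability of every scheme, including those with indefinite causal order, by an explicit Gauss quadrature sum with $\min(N_1,N_2+1)$ nodes. A four-qubit circuit attains the bound if $U_1$ is known or its inverse can be called. Ordinary black-boxes attain it whenever $N_1\ge3N_2+2$. For all $N_1\ge N_2$, the error in excess of that for known candidates is $\Theta(N_2^{-4})$. Parallelized schemes miss the bound whenever it exceeds $7/8$, and their excess error is $\Omega(N_2^{-4}\log N_2)$.

## I. Introduction

A discrimination task asks which of several candidates a given object is. For two unitary operations with classical descriptions, the optimal strategy is known [1]. Its success probability, averaged over independent Haar-random qubit candidates, is
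$$P_\infty=\frac12+\frac4{3\pi}\simeq0.924413 .$$

The candidates may instead be supplied as black-boxes, or *quantum samples*. Hillery *et al.* [2] reached $7/8$ with one sample of each by using unitary comparison [3]. Shimbo, Soeda, and Murao [4] defined $(N_1,N_2)$-*equivalence determination*, with $N_j$ samples of $U_j$ and one use of the target. They proved that $7/8$ is optimal for $(1,1)$, and also when $U_1$ is known and $N_2=0$. For $(2,1)$ they numerically obtained $0.902127$ for parallelized schemes and $0.910516$ for general circuits.

The optimality of $7/8$ was later extended to dynamical orderings of the boxes [5], and Ref. [6] studied the one-sample task numerically under more general causal structures. Hashimoto, Soeda, and Murao [7] solved unitary comparison for all query numbers, which covers $N_2=0$. To our knowledge, no other optimal value has been derived analytically, and the rate of convergence to $P_\infty$ has not been determined.

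Here we treat all sample numbers. We find explicit numbers $P_1<P_2<\cdots\to P_\infty$, beginning with
$$P_1=\frac78,\qquad P_2=\frac12+\frac{3\sqrt{30}}{40}\simeq0.910792,\qquad P_3=\frac{17}{24}+\frac{\sqrt{10}}{15}\simeq0.919152,$$
such that no scheme exceeds $P_{\min(N_1,N_2+1)}$. We construct circuits attaining this value in the cases listed in the abstract. The excess error decays as $N_2^{-4}$, whereas it decays only as the inverse of the sample number in the analogous task for states [8]. We also prove analytically that adaptivity helps, and that it reduces the excess error by an unbounded factor.

The upper bound combines the polynomial method [9] with the classical link between Gauss quadrature and one-sided approximation [10]. The circuits use the degree-reduction argument of quantum signal processing [11–13], which has been applied to other hypothesis tests [14,15]. Inverses are removed with the protocol of Yoshida, Soeda, and Murao [16].

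Section II fixes the schemes and the quadrature rule. Section III proves the upper bound, and Sec. IV attains it when $U_1$ is known. Section V treats two unknown candidates and derives the convergence rate. Section VI analyzes parallelized schemes, and Sec. VII concludes.

## II. Preliminary

### A. Schemes

The candidates $U_1,U_2\in\mathrm{SU}(2)$ are independent and Haar distributed. The target $T$ equals each with probability $1/2$. By symmetry we assume $N_1\ge N_2$, and we exclude the trivial case $N_1=0$. We write $N_1=\infty$ when $U_1$ is known.

We identify $U=u_0I+i\mathbf u\cdot\boldsymbol\sigma$ with the unit vector $(u_0,\mathbf u)\in\mathbb R^4$. We put $|A\rangle\!\rangle=(A\otimes I)(|00\rangle+|11\rangle)$.

Following Ref. [4], a *general scheme* is a quantum circuit with arbitrary operations between the black-boxes. A *parallelized scheme* applies all the boxes at once to part of an initial state and then measures. Our upper bound holds for a larger class. Let $r(U_1,U_2,T)$ denote the probability of guessing "1".

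**Definition 1.** An *unrestricted scheme* is a function $r:\mathrm{SU}(2)^3\to[0,1]$ that is a quadratic form in $T$ and a polynomial of degree at most $2N_j$ in $U_j$. If $N_1=\infty$, any measurable dependence on $U_1$ is allowed.

A quantum tester, with or without a definite causal order [6,17], gives probabilities that are linear in the Choi operator $|U\rangle\!\rangle\langle\!\langle U|$ of each call. It is therefore an unrestricted scheme. This remains true if some calls are replaced by their inverses.

We denote the optimal average success probability (ASP) of general and parallelized schemes by $p^{\rm gen}(N_1,N_2)$ and $p^{\rm par}(N_1,N_2)$.

Write
$$W:=U_2U_1^\dagger=e^{i\theta\,\mathbf a\cdot\boldsymbol\sigma},\qquad 0\le\theta\le\pi .$$
The axis $\mathbf a$ is uniform, and $\theta$ has density $\frac2\pi\sin^2\theta$. If $s(\theta)$ is the success probability conditioned on $\theta$, the ASP is
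$$p_{\rm ave}=\frac2\pi\int_0^\pi s(\theta)\sin^2\theta\,d\theta. \tag{1}$$

### B. Gauss quadrature

For $n\ge1$, put $M=n+2$ and define
$$C(\cos\theta)=\frac{\sin M\theta\cos\theta-M\cos M\theta\sin\theta}{\sin^3\theta}. \tag{2}$$
This is twice the Gegenbauer polynomial $C_n^{(2)}$. We use the following standard facts [18].

- $C$ has degree $n$ and parity $(-1)^n$.
- $C$ is orthogonal on $[-1,1]$ to all polynomials of lower degree, for the weight $w(x)=(1-x^2)^{3/2}$.
- $C$ has $n$ simple zeros $x_k=\cos\theta_k$, with $0<\theta_k<\pi$.
- $|C(x)|\le C(1)\le C(y)$ for $|x|\le1\le y$.

**Lemma 1.** Every polynomial $q$ of degree at most $2n-1$ satisfies
$$\int_{-1}^1q(x)w(x)\,dx=\sum_{k=1}^n\lambda_kq(x_k),\qquad \lambda_k=\frac\pi M\Big(\sin^4\theta_k+\frac{\sin^2\theta_k}{M^2-1}\Big).$$

The weights are evaluated in Appx. A. We define
$$P_n:=\frac12+\frac1\pi\sum_{k=1}^n\frac{\lambda_k}{\sin\theta_k}
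=\frac12+\frac1{n+2}\sum_{k=1}^n\Big(\sin^3\theta_k+\frac{\sin\theta_k}{(n+1)(n+3)}\Big). \tag{3}$$
For $n=1,2,3$ the zeros are $\{0\}$, $\{\pm\sqrt{1/6}\}$, and $\{0,\pm\sqrt{3/8}\}$. These give the values in Sec. I.

## III. $(N_1,N_2)$-equivalence determination

**Theorem 1.** Let $n=\min(N_1,N_2+1)$. Every unrestricted scheme for $(N_1,N_2)$-equivalence determination has ASP at most $P_n$.

*Proof outline.* The function $s(\theta)$ is a polynomial of low degree in $\cos\theta$, so the ASP depends only on its values at the $n$ angles $\theta_k$. At each angle, no scheme can beat the optimal discrimination of known candidates.

**Lemma 2.** There is a polynomial $q$ of degree at most $2n-2$ such that, for $0<\theta<\pi$,
$$s(\theta)=\frac12+\frac12\sin^2\theta\;q(\cos\theta),\qquad q(\cos\theta)\le\frac1{\sin\theta}. \tag{4}$$

**Proof.** Let $r_j(\theta)$ be the mean of $r(U_1,U_2,U_j)$ conditioned on $\theta$. Then $s=\frac12+\frac12(r_1-r_2)$.

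Conditioned on $\theta$, the pair $(U_1,U_2)$ is distributed as $(gh,\,ge^{i\theta\sigma_z}h)$ with $g,h$ independent and Haar distributed. Hence $r_1$ and $r_2$ are trigonometric polynomials in $\theta$, of degrees at most $2N_2$ and $2N_2+2$ respectively.

The substitution $h\to e^{-i\theta\sigma_z}h$ moves the dependence on $\theta$ to $U_1$. So $r_2$ also has degree at most $2N_1$. Since $N_2\le n$, both degrees are at most $2n$.

The substitution $g\to g(i\sigma_x)$, $h\to(i\sigma_x)^{-1}h$ shows that both functions are even in $\theta$. They are therefore polynomials in $x=\cos\theta$. At $x=\pm1$ we have $U_2=\pm U_1$, and $r$ is even in $T$, so $r_1=r_2$ there. Thus $r_1-r_2=(1-x^2)q(x)$ with $\deg q\le2n-2$.

For the inequality, fix the candidates, with vectors $u_1,u_2\in\mathbb R^4$. Then $r=t^{\mathsf T}At$, where $t$ is the vector of $T$ and $A$ is real symmetric with $0\le A\le I$. Since $u_1\cdot u_2=\cos\theta$,
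$$u_1u_1^{\mathsf T}-u_2u_2^{\mathsf T}=\sin\theta\,(t_+t_+^{\mathsf T}-t_-t_-^{\mathsf T}). \tag{5}$$
Here $t_\pm$ are the unit vectors in the plane of $u_1,u_2$ at angles $\theta/2\mp\pi/4$ from $u_1$, measured towards $u_2$. Taking the trace against $A$ and averaging gives $r_1-r_2\le\sin\theta$. ∎

**Proof of Theorem 1.** Equation (1) and Lemmas 1 and 2 give
$$p_{\rm ave}=\frac12+\frac1\pi\int_{-1}^1q\,w\,dx=\frac12+\frac1\pi\sum_k\lambda_kq(x_k)\le P_n, \tag{6}$$
because every $\lambda_k$ is positive. ∎

The case $n=1$ recovers the bound $7/8$ of Refs. [4,5], for every causal structure.

## IV. When $U_1$ is known

**Theorem 2.** For each $n\ge1$, a four-qubit circuit attains the ASP $P_n$ with one use of the target, $n$ uses of $U_1^\dagger$, and $n-1$ uses of $U_2$. Consequently:

1. If $U_1$ is known, the optimal ASP is $P_{N_2+1}$.
2. If the samples of $U_1$ may be used in the inverse direction, the optimal ASP is $P_{\min(N_1,N_2+1)}$ for all $N_1\ge N_2$.

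*Proof outline.* By Eq. (6), it suffices to discriminate optimally at the angles $\theta_k$. We find a polynomial $q$ that does so, complete it to an observable, and measure that observable with $n-1$ uses of $W$.

**Lemma 3.** There are real polynomials $Q$ and $H$ with the following properties.

1. $Q$ is even, $\deg Q\le2n-2$, and $Q(x_k)=1/\sin\theta_k$ for all $k$.
2. $H$ is odd and $\deg H\le2n-1$. Its coefficient of $x^{2n-1}$ equals the coefficient $\kappa$ of $x^{2n-2}$ in $Q$.
3. $H(x)^2+(1-x^2)Q(x)^2\le1$ on $[-1,1]$.

Let $X,Y,Z$ be the Pauli matrices of an abstract qubit, and put $R(\theta)=e^{-i\theta Y}$. A *controlled operation* is a unitary $|0\rangle\langle0|\otimes G_0+|1\rangle\langle1|\otimes G_1$ on this qubit and a two-qubit ancilla.

**Lemma 4.** Let $B(\theta)=\sum_{|k|\le N}B_ke^{2ik\theta}$ be a Hermitian $2\times2$ matrix function with $\|B(\theta)\|\le1$ and $B(-\theta)=ZB(\theta)Z$. The POVM $\{(I\pm B(\theta))/2\}$ can be implemented by $N$ uses of $R(\theta)$, interleaved with controlled operations independent of $\theta$, followed by a measurement of the ancilla.

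These lemmas are proved in Appxs. B and C.

**Proof of Theorem 2.** Define two orthonormal two-qubit states,
$$|0\rangle:=|I\rangle\!\rangle/\sqrt2,\qquad |1\rangle:=|i\,\mathbf a\cdot\boldsymbol\sigma\rangle\!\rangle/\sqrt2 .$$
Their span is invariant under $W\otimes I$, which acts on it as $R(\theta)$. Although $|1\rangle$ is unknown, every controlled operation can be implemented as
$$|0\rangle\langle0|\otimes G_0+(I-|0\rangle\langle0|)\otimes G_1 .$$

Apply $U_1^\dagger$ and then $T$ to the first qubit of $|0\rangle$. The result $|TU_1^\dagger\rangle\!\rangle/\sqrt2$ is $|0\rangle$ if $T=U_1$, and $R(\theta)|0\rangle$ if $T=U_2$. The difference of these two density matrices is $\sin\theta\,E_1$, where we define
$$E_1=\sin\theta\,Z-\cos\theta\,X,\qquad E_2=\cos\theta\,Z+\sin\theta\,X .$$

Put $\alpha=\sin\theta\,Q(\cos\theta)$ and $\beta=H(\cos\theta)$, and let
$$B(\theta)=\alpha E_1+\beta E_2=(\operatorname{Re}z)Z+(\operatorname{Im}z)X,\qquad z=e^{i\theta}(\beta-i\alpha).$$
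Lemma 3 gives $\|B\|=|z|\le1$. Also $z(-\theta)=\overline{z(\theta)}$, so $B(-\theta)=ZB(\theta)Z$.

The functions $\alpha$ and $\beta$ contain only odd frequencies of modulus at most $2n-1$. The coefficients of $e^{i(2n-1)\theta}$ in $\beta$ and in $i\alpha$ both equal $\kappa2^{-(2n-1)}$, so they cancel in $z$. Hence $z$ contains only even frequencies of modulus at most $2n-2$, and Lemma 4 applies with $N=n-1$.

Guess "1" on the outcome $+$. Then
$$s(\theta)=\frac12+\frac14\sin\theta\,\operatorname{Tr}[BE_1]=\frac12+\frac12\sin^2\theta\;Q(\cos\theta).$$
Since $Q(x_k)=1/\sin\theta_k$, equality holds in Eq. (6). Each use of $W$ costs one $U_1^\dagger$ and one $U_2$, which gives the stated counts. Optimality follows from Theorem 1. ∎

## V. When both candidates are unknown

### A. Optimality under general schemes

We now return to the model of Ref. [4], in which inverses are not supplied. We use the following published result.

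**Inversion protocol [16].** For $U\in\mathrm{SU}(2)$, let $|\psi_U\rangle=(U\otimes I)(|01\rangle-|10\rangle)/\sqrt2$. A fixed circuit with three calls to $U$ maps $|\phi\rangle|\psi_U\rangle|0\rangle^{\otimes4}$ to $(U^\dagger|\phi\rangle)|\psi_U\rangle|0\rangle^{\otimes4}$ exactly, for every $U$ and every $|\phi\rangle$.

Thus $m$ successive uses of $U^\dagger$ cost at most $3m+1$ samples of $U$, one of which prepares $|\psi_U\rangle$.

**Theorem 3.** If $N_1\ge3N_2+2$, then $p^{\rm gen}(N_1,N_2)=P_{N_2+1}$. Neither indefinite causal order nor a classical description of $U_1$ improves this value.

**Proof.** Run the circuit of Theorem 2 with $n=N_2+1$. Its initial state needs only one sample of $U_1$, because
$$|TU_1^\dagger\rangle\!\rangle=(T\otimes U_1^*)|I\rangle\!\rangle,\qquad U_1^*=\sigma_yU_1\sigma_y. \tag{7}$$
The remaining $N_2$ uses of $U_1^\dagger$ cost at most $3N_2+1$ samples. Theorem 1 gives the converse. ∎

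### B. Convergence rate

Define
$$K=\frac2\pi\int_0^\infty\frac{v^3(1+v)e^{-v}}{v\cosh v-\sinh v}\,dv\approx2.98 .$$

**Theorem 4.** For all $N_1\ge\max(N_2,1)$,
$$\frac K{(N_2+3)^4}\le P_\infty-p^{\rm gen}(N_1,N_2)\le\frac{65}{(N_2+1)^4}.$$
If $N_1\ge3N_2+2$, then $N_2^4\,(P_\infty-p^{\rm gen})\to K$ as $N_2\to\infty$.

**Lemma 5.** The sequence $(n+2)^4(P_\infty-P_n)$ decreases to $K$. Its first term is $108/\pi-243/8<4.01$.

The proof is in Appx. D.

**Proof of Theorem 4.** The lower bound and the limit follow from Theorems 1 and 3 and Lemma 5.

For $N_2\le1$, the upper bound follows from the value $P_1$, which Eq. (7) attains with one sample of $U_1$. For $N_2\ge2$, put $m=\lfloor(N_2-2)/4\rfloor$ and run the circuit of Theorem 2 with $n=2m+1$.

Implement $m$ of its rotations as $U_2U_1^\dagger$. Implement the other $m$ as $ZR(-\theta)Z$, where $R(-\theta)$ is realized by $U_1U_2^\dagger$. With Eq. (7) and the inversion protocol, this uses at most $4m+2\le N_1$ samples of $U_1$ and $4m+1\le N_2$ samples of $U_2$.

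Since $n+2=2m+3\ge(N_2+1)/2$, Lemma 5 bounds the excess error by $16\cdot4.01/(N_2+1)^4$. ∎

## VI. Parallelized schemes

**Theorem 5.** Let $n=\min(N_1,N_2+1)$ and $\nu=2N_2+1$, with $N_1=\infty$ allowed.

1. If $n\ge2$, then $p^{\rm par}(N_1,N_2)<P_n$.
2. For all sample numbers,
$$P_\infty-p^{\rm par}(N_1,N_2)\ge\frac{\ln\nu-1}{4\pi\nu^4}.$$

By Theorem 3, general schemes therefore strictly outperform parallelized ones whenever $N_2\ge1$ and $N_1\ge3N_2+2$. By Theorem 4, the ratio of their excess errors diverges as $N_2\to\infty$, uniformly in $N_1\ge N_2$.

To prove the theorem, define the *loss* $\varepsilon(\theta)\ge0$ of a scheme by $s(\theta)=\frac12+\frac12(1-\varepsilon(\theta))\sin\theta$. Equations (1), (4), and (6) give
$$P_n-p_{\rm ave}=\frac1\pi\sum_k\frac{\lambda_k\,\varepsilon(\theta_k)}{\sin\theta_k},\qquad
P_\infty-p_{\rm ave}=\frac1\pi\int_0^\pi\varepsilon(\theta)\sin^3\theta\,d\theta. \tag{8}$$

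**Lemma 6.** Suppose $0<\varphi\le2/\nu$ and $\sin(\varphi/2)\le\sin\theta$. Every parallelized scheme satisfies
$$\varepsilon(\theta)\ge\frac{\varphi^4\cos^2\theta}{128\sin^4\theta}.$$

The reason is that the outputs which the measurement should separate are not orthogonal for nearby axes. Appendix E computes their overlap.

**Proof of Theorem 5.** If $n\ge2$, some node has $\cos\theta_k\ne0$. Lemma 6 with a small $\varphi$ bounds $\varepsilon(\theta_k)$ away from zero, uniformly over parallelized schemes. The first identity in Eq. (8) then gives claim 1.

For claim 2, take $\varphi=2/\nu$ on $1/\nu\le\theta\le\pi-1/\nu$. The second identity gives
$$P_\infty-p_{\rm ave}\ge\frac1{4\pi\nu^4}\int_{1/\nu}^{\pi/2}\frac{\cos^2\theta}{\sin\theta}\,d\theta
=\frac{\ln\cot\frac1{2\nu}-\cos\frac1\nu}{4\pi\nu^4}.$$
Finally, $\cot\frac1{2\nu}\ge\nu$ and $\cos\frac1\nu\le1$. ∎

## VII. Conclusion

We reduced equivalence determination of qubit unitaries to a Gauss quadrature and constructed circuits that are optimal at every node. Table I compares the results with earlier work.

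| Setting | Earlier work | This work |
|---|---|---|
| $(1,1)$ or $N_2=0$ | $7/8$ [4,5,7] | the case $n=1$ |
| $U_1$ known, $N_2=1$ | $\simeq0.902127$, parallelized [4] | optimum $\frac12+\frac{3\sqrt{30}}{40}$ |
| $U_1$ known, or $N_1\ge3N_2+2$ | open for $N_2\ge1$ | optimum $P_{N_2+1}$ |
| $N_1\ge N_2$, inverse of $U_1$ allowed | — | optimum $P_{\min(N_1,N_2+1)}$ |
| $N_1\ge N_2$, general schemes | $\simeq0.910516$ for $(2,1)$ [4] | $P_\infty-\Theta(N_2^{-4})$ |
| $N_1\ge N_2$, parallelized schemes | $\simeq0.902127$ for $(2,1)$ [4] | $P_\infty-\Omega(N_2^{-4}\log N_2)$ |

*Table I. Optimal average success probabilities.*

Three questions remain open.

1. For $N_2\le N_1<3N_2+2$ and $n\ge2$, without inverses, we determine the excess error only up to a constant factor. The numerical value $0.910516$ of Ref. [4] lies slightly below $P_2$, which indicates that Theorem 1 is not always tight for fixed-order circuits in this range.
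2. We have not shown that parallelized schemes attain the rate $N_2^{-4}\log N_2$.
3. In higher dimensions the relative unitary has several independent eigenphases, and the one-variable quadrature no longer applies.

## Appendix A: Proof of Lemma 1

The rule is Gauss quadrature for the weight $w$. In our normalization, its weights are [18, Eq. (15.3.2)]
$$\lambda_k=\frac{\pi M(M^2-1)}{(1-x_k^2)\,C'(x_k)^2}.$$

Let $\chi(\cos\theta)=\sin M\theta/\sin\theta$, so that $C=\chi'$. The Chebyshev equation $(1-x^2)\chi''-3x\chi'+(M^2-1)\chi=0$ gives
$$(1-x_k^2)\,C'(x_k)=-(M^2-1)\chi(x_k).$$

By Eq. (2), $\chi(x_k)\cos\theta_k=M\cos M\theta_k$. Squaring and using $\cos^2M\theta_k=1-\chi(x_k)^2\sin^2\theta_k$ gives
$$\chi(x_k)^2=\frac{M^2}{1+(M^2-1)\sin^2\theta_k}.$$
Substituting both relations yields the stated weights. ∎

## Appendix B: Proof of Lemma 3

For $|x|<1$, the substitution $v=\sqrt{y^2-1}$ shows that
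$$f(x):=\frac1{\sqrt{1-x^2}}=\frac2\pi\int_1^\infty\frac{y\,dy}{(y^2-x^2)\sqrt{y^2-1}}.$$
Define
$$Q(x)=\frac2\pi\int_1^\infty\Big(1-\frac{C(x)^2}{C(y)^2}\Big)\frac{y\,dy}{(y^2-x^2)\sqrt{y^2-1}}. \tag{B1}$$

Since $C^2$ is even, $(1-C(x)^2/C(y)^2)/(y^2-x^2)$ is an even polynomial in $x$ of degree $2n-2$. Its coefficients are continuous for $y\ge1$ and are $O(y^{-2})$. Hence $Q$ is an even polynomial of degree at most $2n-2$.

From $C(x_k)=0$ we get $Q(x_k)=f(x_k)=1/\sin\theta_k$. From $|C(x)|\le C(y)$ we get $0\le Q\le f$ on $(-1,1)$.

The even polynomial $L(x)=1-(1-x^2)Q(x)^2$ is therefore nonnegative on $[-1,1]$, and it is clearly nonnegative for $|x|>1$. If $\kappa=0$, take $H=0$. Otherwise $L$ has degree $4n-2$ and leading coefficient $\kappa^2$.

Collect the roots of $L$ in the open upper half-plane, together with its real roots at half their multiplicities. This multiset $\{\zeta_j\}$ has $2n-1$ elements and is invariant under $\zeta\mapsto-\bar\zeta$. Put $J(x)=\kappa\prod_j(x-\zeta_j)$. For real $x$,
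$$|J(x)|^2=L(x),\qquad \overline{J(x)}=-J(-x).$$
Thus $H=\operatorname{Re}J$ is odd, has leading coefficient $\kappa$, and satisfies $H^2\le L$. ∎

## Appendix C: Proof of Lemma 4

We use the matrix Fejér–Riesz theorem [19]. It states that a matrix Laurent polynomial of degree at most $N$, positive semidefinite on the unit circle, equals $F^\dagger F$ there for a square matrix polynomial $F$ of degree at most $N$.

Apply it in the variable $e^{2i\theta}$ and multiply the factors by $e^{-iN\theta}$. This gives $(I\pm B)/2=F_\pm^\dagger F_\pm$, where $F_\pm(\theta)$ has frequencies in $\{-N,-N+2,\dots,N\}$.

Stack $F_+$ and $F_-$ into an isometry $F(\theta):\mathbb C^2\to\mathbb C^4$. With $|\pm\rangle=(|0\rangle\pm|1\rangle)/\sqrt2$, define
$$V(\theta)=\tfrac1{\sqrt2}\big(|+\rangle\otimes F(\theta)+|-\rangle\otimes F(-\theta)Z\big).$$
This is an isometry from the qubit to the qubit and the ancilla. It satisfies
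$$V(-\theta)=ZV(\theta)Z, \tag{C1}$$
where $Z$ always acts on the qubit. Measuring which of the two blocks the ancilla occupies gives the effects
$$\tfrac14\big(I\pm B(\theta)\big)+\tfrac14Z\big(I\pm B(-\theta)\big)Z=\tfrac12\big(I\pm B(\theta)\big).$$

We now show by induction that every isometry $V=\sum_kV_ke^{ik\theta}$ with these frequencies and with property (C1) can be implemented with $N$ rotations.

For $N=0$, Eq. (C1) says that $V|j\rangle=|j\rangle|v_j\rangle$ for unit vectors $v_0,v_1$. This is a controlled operation acting on a fixed ancilla state.

For $N\ge1$, the coefficient of $e^{2iN\theta}$ in $V^\dagger V=I$ gives $V_{-N}^\dagger V_N=0$. Equation (C1) gives $V_{-N}=ZV_NZ$. Hence $V_N^\dagger ZV_N=0$.

Write $V_N=|0\rangle\otimes A_0+|1\rangle\otimes A_1$. The last identity reads $A_0^\dagger A_0=A_1^\dagger A_1$, so some unitary $G$ satisfies $GA_1=-iA_0$. For $\Lambda=|0\rangle\langle0|\otimes I+|1\rangle\langle1|\otimes G$, we obtain
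$$\Lambda V_N=(|0\rangle-i|1\rangle)\otimes A_0,\qquad \Lambda V_{-N}=(|0\rangle+i|1\rangle)\otimes A_0Z .$$

The rotation $R(-\theta)$ multiplies $|0\rangle\mp i|1\rangle$ by $e^{\mp i\theta}$. Therefore $V'=R(-\theta)\Lambda V$ has no frequencies $\pm(N+1)$, and its frequencies lie in $\{-(N-1),-(N-3),\dots,N-1\}$. It is an isometry, and it satisfies Eq. (C1) because $ZR(\theta)Z=R(-\theta)$. The identity $V=\Lambda^\dagger R(\theta)V'$ completes the induction. ∎

## Appendix D: Proof of Lemma 5

We have $P_\infty=\frac12+\frac1\pi\int_{-1}^1fw\,dx$. Lemmas 1 and 3 give $P_n=\frac12+\frac1\pi\int_{-1}^1Qw\,dx$. By Eq. (B1),
$$P_\infty-P_n=\frac2{\pi^2}\int_1^\infty\frac{dy}{C(y)^2\sqrt{y^2-1}}\int_{-1}^1\frac{y\,C(x)^2w(x)}{y^2-x^2}\,dx .$$
By parity and then orthogonality, the inner integral equals
$$\int_{-1}^1\frac{C(x)^2w(x)}{y-x}\,dx=C(y)\int_{-1}^1\frac{C(x)w(x)}{y-x}\,dx .$$

Put $x=\cos\theta$ and $y=\cosh u$. We have
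$$C(\cos\theta)\sin^3\theta=\tfrac12\big[(M+1)\sin(M-1)\theta-(M-1)\sin(M+1)\theta\big],$$
$$\frac{\sin\theta}{\cosh u-\cos\theta}=2\sum_{k\ge1}e^{-ku}\sin k\theta .$$
It follows that
$$\int_{-1}^1\frac{C(x)w(x)}{y-x}\,dx=\pi e^{-Mu}(\cosh u+M\sinh u).$$

Continuing Eq. (2) to imaginary $\theta$ gives $C(\cosh u)=(M\cosh Mu\sinh u-\sinh Mu\cosh u)/\sinh^3u$. Substituting $v=Mu$ and $\tau=M\tanh(v/M)$, we arrive at
$$M^4(P_\infty-P_n)=\frac2\pi\int_0^\infty\Big(M\sinh\frac vM\Big)^3\frac{(1+\tau)e^{-v}}{\tau\cosh v-\sinh v}\,dv .$$

The denominator is positive because $C(\cosh u)>0$. As $M$ grows, $M\sinh(v/M)$ decreases to $v$ and $\tau$ increases to $v$. The fraction is decreasing in $\tau$. So the integrand decreases to the integrand defining $K$.

For $M=3$ the left side is $81(P_\infty-7/8)=108/\pi-243/8$, which is finite. Dominated convergence gives the limit. ∎

## Appendix E: Proof of Lemma 6

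It suffices to prove the bound conditioned on $U_1$. Write $U_2=U_1U$ and $T=U_1S$, and absorb every factor $U_1$ into the final POVM $\{\Pi_1,\Pi_2\}$. The measured state is
$$|\Psi(U,S)\rangle=(U^{\otimes N_2}\otimes S\otimes I)|\Psi\rangle,$$
where $|\Psi\rangle$ is a purified initial state and $U=e^{i\theta\mathbf a\cdot\boldsymbol\sigma}$ has a uniform axis.

Define
$$S_\pm(\mathbf a)=e^{i(\theta/2\mp\pi/4)\mathbf a\cdot\boldsymbol\sigma},\qquad \Psi_\pm(\mathbf a)=\Psi(U,S_\pm(\mathbf a)),$$
$$e_+(\mathbf a)=\|\Pi_2^{1/2}\Psi_+(\mathbf a)\|,\qquad e_-(\mathbf a)=\|\Pi_1^{1/2}\Psi_-(\mathbf a)\| .$$
Equation (5) gives $\varepsilon(\theta)=\mathbb E_{\mathbf a}[e_+^2+e_-^2]$. Inserting $\Pi_1+\Pi_2=I$ shows that any two axes satisfy
$$|\langle\Psi_+(\mathbf a)|\Psi_-(\mathbf a')\rangle|\le e_+(\mathbf a)+e_-(\mathbf a').$$
Let $\Gamma$ be the average of this overlap over joint rotations of the two axes. Then
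$$\varepsilon(\theta)\ge|\Gamma|^2/2. \tag{E1}$$

By the hypothesis on $\varphi$, we can choose the axes so that
$$\frac{1-\mathbf a\cdot\mathbf a'}2=\frac{\sin^2(\varphi/2)}{\sin^2\theta}.$$
With $U'=e^{i\theta\mathbf a'\cdot\boldsymbol\sigma}$, the matrix $A=U^\dagger U'$ then has trace $2\cos\varphi$. After a joint rotation, $A=e^{i\varphi\sigma_z}$.

Write $D=S_+(\mathbf a)^\dagger S_-(\mathbf a')=d_0I+i\mathbf d\cdot\boldsymbol\sigma$. We use the identity
$$\tfrac12\operatorname{Tr}\big[e^{i\xi\mathbf a\cdot\boldsymbol\sigma}e^{i\eta\mathbf a'\cdot\boldsymbol\sigma}\big]=\cos\xi\cos\eta-(\mathbf a\cdot\mathbf a')\sin\xi\sin\eta .$$
For $\operatorname{Tr}D$ the angles are $(\xi,\eta)=(\pi/4-\theta/2,\ \pi/4+\theta/2)$. For $\operatorname{Tr}[A^\dagger D]$ they are interchanged, by cyclicity of the trace. Hence
$$\tfrac12\operatorname{Tr}[A^\dagger D]=d_0=\frac{1-\mathbf a\cdot\mathbf a'}2\cos\theta .$$
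The left side also equals $d_0\cos\varphi+d_z\sin\varphi$, so $d_z=d_0\tan(\varphi/2)$.

Now $\Gamma=\operatorname{Tr}[\rho\,(A^{\otimes N_2}\otimes D)]$. Here $\rho$ is the reduced initial state of the $N_2+1$ probed qubits, averaged over collective rotations. Its invariance under $z$ rotations removes $d_x$ and $d_y$.

Let $m$ be the sum of the $\sigma_z$ values of the first $N_2$ qubits in the state $\rho$, and let $b=\pm1$ be the value for the last qubit. Their joint distribution is invariant under $(m,b)\to(-m,-b)$. Therefore
$$\Gamma=\mathbb E\big[d_0\cos m\varphi-d_z\,b\sin m\varphi\big]=\frac{d_0}{\cos(\varphi/2)}\,\mathbb E\cos\big((m+b/2)\varphi\big).$$

Since $|m+b/2|\,\varphi\le\nu\varphi/2\le1$, the last expectation is at least $\cos1>1/2$. Using $\sin\xi\tan\xi\ge\xi^2$ for $0\le\xi<\pi/2$, we obtain
$$|\Gamma|\ge\frac{\varphi^2|\cos\theta|}{8\sin^2\theta}.$$
Equation (E1) completes the proof. ∎
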